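\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{crlre}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbt}{\mathbb{T}}
\newcommand{\bbh}{\mathbb{H}}
\newcommand{\sA}{\mathscr{A}_q}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{A Hardy space approach to the equivariant spectral triple for the quantum group $U_q(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q=|q|e^{\sqrt{-1}\pi\theta}$ be a nonzero complex number with $|q|\neq1$. Guin and Saurabh proved that, for $\theta$ irrational or $q$ real, $U_q(2)$ carries an even, $4^+$-summable, non-degenerate, equivariant spectral triple with nontrivial $K$-homology class. We give a short proof of this theorem, for the same Dirac operator, without using the representation theory of $U_q(2)$. Both the commutator estimate and the index computation follow from one identity for a pair of weighted shifts. The proof works for every $\theta$ and shows that the index pairing takes the value $\pm1$. The $K$-groups of $C(U_q(2))$ are also obtained for every $\theta$.
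\end{abstract}
\bigskip

{\bf AMS Subject Classification No.:} 58B34, 58B32, 46L87.

{\bf Keywords.} Quantum unitary group, equivariant spectral triple, Hardy space, Toeplitz index.

\section{Introduction}

The compact quantum group $U_q(2)$ with complex parameter $q$ was introduced by Zhang and Zhao \cite{ZZ}. Its irreducible representations and Peter--Weyl basis were determined by Guin and Saurabh \cite{GS1}. In \cite{GS2} the same authors placed it within Connes' noncommutative geometry \cite{Con}, following the treatment of $SU_q(2)$ by Chakraborty and Pal \cite{CP}. For $|q|\neq1$ they constructed an even, $4^+$-summable, non-degenerate spectral triple on two copies of the $L^2$-space of $U_q(2)$, equivariant under the comultiplication. They showed that it pairs nontrivially with $K$-theory when $q$ is real or $\theta=\frac1\pi\arg q$ is irrational (Thms.~6.3 and 7.1 in \cite{GS2}). Later, Jana \cite{Jan} obtained a different, $\bbt^3$-equivariant, nontrivial spectral triple for irrational $\theta$.

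To our knowledge, the proof in \cite{GS2} is the only one available. It derives the action of the generators on the Peter--Weyl basis from formulae for little $q$-Jacobi polynomials. It then analyses the eigenvectors of $bb^*$ through a three-term recurrence and estimates their coefficients. Finally it reduces the pairing to infinitely many index problems on the noncommutative torus. The purpose of this article is to show that none of these steps is needed.

Let $a,b,D$ be the generators of $C(U_q(2))$. We build the Dirac operator from three things: word length in $a,b,a^*,b^*$, degree in $D$, and the projection onto the \emph{Hardy space} spanned by the monomials $a^mb^r$. On the Hardy space, $a$ and $b$ act as weighted shifts $S_a$ and $S_b$. For $|q|<1$ they satisfy
\[
S_aS_a^*+S_bS_b^*=\frac{1-|q|^{2n}}{1-|q|^{2n+2}}\qquad\text{on polynomials homogeneous of degree }n.
\]
The right side tends to $1$ exponentially fast, and this gives bounded commutators. It vanishes only for $n=0$, and this gives a Toeplitz operator of index $-1$. The symbol of that operator is a unitary in $M_2(C(U_q(2)))$ which commutes with a diagonal rescaling of $D$. Hence the ordinary torus can replace the noncommutative one, and no hypothesis on $\theta$ is required.

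Several of the ingredients are known. For real $q$, the operator $R$ of Sec.~\ref{Sec5} is, up to conventions, the Dirac operator of \cite{CP}. The commutator bound for a length operator is as in Ozawa--Rieffel \cite{OR}. The passage from $R$ to an even triple is the crossed product construction of \cite{BMR,HSWZ}, and its relation to the Kasparov product is discussed in \cite{HSWZ}. The norms of the monomials $a^mb^r$ are in Sec.~4.2 of \cite{GS1}; we include the short calculation. Shifts and Toeplitz operators on the quantum plane have been studied by Sontz \cite{Son} and, in the language of subproduct systems, by Habbestad and Neshveyev \cite{HN}. Our Toeplitz index computation is a $q$-analogue of the classical Koszul complex argument (cf.\ \cite{Cur}).

The article is arranged as follows. Sec.~\ref{Sec2} fixes the definitions and states the two results quoted in the proof of the main theorem. Sec.~\ref{Sec3} computes the $K$-theory of $C(U_q(2))$; the main theorem does not depend on it. Sec.~\ref{Sec4} proves the identity above. The spectral triple is constructed in Sec.~\ref{Sec5} (Thm.~\ref{triple}), and its nontriviality is proved in Sec.~\ref{Sec6} (Thm.~\ref{nontrivial}). We do not revisit the separate computation of the spectral dimension in \cite{GS2}.

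Throughout, $\bbn=\{0,1,2,\ldots\}$, and the imaginary unit is written $\sqrt{-1}$.

\section{Preliminaries}\label{Sec2}

\noindent\textbf{Compact quantum group $U_q(2)$:}
Put $t=|q|^2$ and $\lambda=q/\bar q=e^{2\pi\sqrt{-1}\theta}$. Following \cite{ZZ}, $A=C(U_q(2))$ is the universal unital $C^*$-algebra generated by $a$, $b$ and a unitary $D$ subject to
\begin{equation}\label{rel}
\begin{gathered}
ba=qab,\qquad a^*b=qba^*,\qquad bb^*=b^*b,\qquad aD=Da,\qquad bD=\lambda Db,\\
aa^*+bb^*=1,\qquad a^*a+t\,b^*b=1,
\end{gathered}
\end{equation}
with comultiplication
\begin{equation}\label{comul}
\Delta(a)=a\otimes a-\bar q\,b\otimes Db^*,\qquad
\Delta(b)=a\otimes b+b\otimes Da^*,\qquad
\Delta(D)=D\otimes D.
\end{equation}
The Hopf $*$-algebra generated by $a,b,D$ is denoted by $\sA$, and the Haar state by $h$. Since $U_q(2)\cong U_{1/q}(2)$ (Thm.~7.1 in \cite{GS1}), we assume from now on that $0<|q|<1$, as in \cite{GS2}. The angle $\theta$ is arbitrary. Write $a_j=a^j$ for $j\geq0$ and $a_j=(a^*)^{-j}$ for $j<0$.

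\begin{thm}[\cite{ZZ}; Thms.~2.3, 2.4 and 2.8 in \cite{GS1}]\label{haar}
The monomials $a_jb^m(b^*)^rD^k$, with $j,k\in\bbz$ and $m,r\in\bbn$, form a linear basis of $\sA$. The state $h$ is faithful on $A$, and
\[
h\big(a_jb^m(b^*)^rD^k\big)=\delta_{j0}\,\delta_{k0}\,\delta_{mr}\,\frac{1-t}{1-t^{m+1}}\,.
\]
\end{thm}

We regard $\sA$ as a dense subspace of the GNS space $L^2(h)$, on which $A$ acts faithfully by left multiplication.
\medskip

\noindent\textbf{Nontrivial spectral triple:}
Let $\mathcal A$ be a dense unital $*$-subalgebra of a $C^*$-algebra represented on a Hilbert space $\mathcal H$, and let $T$ be a closed densely defined operator on $\mathcal H$. Let $\mathcal A$ act diagonally on $\mathcal H\oplus\mathcal H$, and put
\begin{equation}\label{even}
\sD=\begin{pmatrix}0&T^*\\T&0\end{pmatrix},\qquad
\gamma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
These data form an \emph{even spectral triple} if $\sD$ has compact resolvent and each $x\in\mathcal A$ preserves the domain of $\sD$ with $[\sD,x]$ bounded. The triple is \emph{non-degenerate} if the scalars are the only elements of $\mathcal A$ commuting with $\sD$.

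Suppose that $T$ is invertible. The triple is \emph{$p^+$-summable} if $|\sD|^{-p}$ belongs to the Dixmier ideal $\mathcal L^{(1,\infty)}$. Its pairing with an $n\times n$ projection $e$ over the $C^*$-algebra is
\[
\langle[e],[\sD]\rangle=\ind\big(e\,(T|T|^{-1}\otimes1_n)\,e:\ e\mathcal H^n\longrightarrow e\mathcal H^n\big).
\]
The triple is \emph{nontrivial} if this is nonzero for some $e$.

From index theory we need only the multiplicativity of the index, for a product of two circles. Let $z_1,z_2$ be the coordinate functions on $\bbt^2$, and let $\beta\in M_2(C(\bbt^2))$ be the Bott projection. Thus $[\beta]-[1]$ is, up to sign, the external product of the generators of two copies of $K_1(C(\bbt))$.

\begin{thm}[Product formula]\label{product}
For $j=1,2$, let $R_j$ be a self-adjoint operator with compact resolvent on $\mathcal H_j$, and let $P_j$ be its negative spectral projection. Let $w_j$ be a unitary mapping the domain of $R_j$ onto itself, with $[R_j,w_j]$ bounded. Represent $C(\bbt^2)$ on $\mathcal H_1\otimes\mathcal H_2$ by $z_1\mapsto w_1\otimes1$ and $z_2\mapsto1\otimes w_2$. Then the closure of $R_1\otimes1+\sqrt{-1}\,(1\otimes R_2)$ defines, through \eqref{even}, an even spectral triple, and its pairing with $[\beta]$ is
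\[
\pm\,\ind(P_1w_1P_1)\cdot\ind(P_2w_2P_2).
\]
\end{thm}

This is a standard property of the external Kasparov product. The operator above represents the product of the two odd triples (\cite{BJ}; see also p.~434 of \cite{Con} or Sec.~2.1 of \cite{HSWZ}), and the index pairing respects external products (Sec.~9.7 of \cite{HR}).
\medskip

\noindent\textbf{Equivariant Dirac operator:}
The regular representation of $U_q(2)$ is the unitary $\mathbb U$ on the Hilbert module $L^2(h)\otimes A$ given by $\mathbb U(x\otimes y)=\Delta(x)(1\otimes y)$. It implements the comultiplication action \cite{Wor}. A triple \eqref{even} with $\mathcal H=L^2(h)$ is \emph{equivariant} if $\mathbb U\oplus\mathbb U$ commutes with $\sD\otimes1$ and $\gamma\otimes1$. The second condition is automatic.

Call a finite dimensional subspace $X\subseteq\sA$ \emph{invariant} if $\Delta(X)\subseteq X\otimes\sA$. In that case $X\otimes\sA$ is preserved by $\mathbb U$ and by its inverse $x\otimes y\mapsto((\id\otimes\kappa)\Delta(x))(1\otimes y)$, where $\kappa$ is the antipode. Hence $\mathbb U$ commutes with the orthogonal projection onto $X$.

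\section{The \texorpdfstring{$K$-theory of $C(U_q(2))$}{K-theory}}\label{Sec3}

Let $B=C^*(a,b)\subseteq A$. Conjugation by $D$ restricts to the automorphism $\alpha$ of $B$ given by $a\mapsto a$, $b\mapsto\bar\lambda b$. The universal properties of the two sides give $A=B\rtimes_\alpha\bbz$.

By Propn.~2.1 in \cite{GS1}, $B$ is faithfully represented on $\ell^2(\bbn)\otimes\ell^2(\bbz)$ by
\[
a=\sqrt{1-t^N}\,V\otimes1,\qquad b=q^N\otimes U.
\]
Here $N$ is the number operator, and $V$ and $U$ are the unilateral and bilateral shifts. Let $p=|e_0\rangle\langle e_0|\otimes1\in B$ be the spectral projection of $b^*b$ at $1$, and put $w=pb+1-p$.

The element $pb$ is a unitary of $pBp$ with $\alpha(pb)=\bar\lambda\,pb$. So the equivariant map $C(\bbt)\to B$, $z\mapsto pb$, induces a homomorphism $\phi$ from the rotation algebra $\mathbb A_\theta=C(\bbt)\rtimes\bbz$ to $A$. It sends the two generating unitaries to $pb$ and $pD$.

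\begin{thm}\label{Kgroups}
For every $\theta$, both $K_0(A)$ and $K_1(A)$ are isomorphic to $\bbz^2$. The classes $[D],[w]$ form a basis of $K_1(A)$. If $[1],y$ is a basis of $K_0(\mathbb A_\theta)$, then $[1],\phi_*y$ is a basis of $K_0(A)$.
\end{thm}

\begin{proof}
The algebra $B$ is treated as in the case of $SU_q(2)$ \cite{MNW}. The elements $a^m(pb)^j(a^*)^n$, with $j\in\bbz$ and powers of $pb$ taken in $pBp$, span a dense subspace of $\mathcal K(\ell^2(\bbn))\otimes C(\bbt)$. This algebra contains $b$ and $a-V\otimes1$. We get an extension
\[
0\longrightarrow\mathcal K(\ell^2(\bbn))\otimes C(\bbt)\longrightarrow B\longrightarrow C(\bbt)\longrightarrow0
\]
in which the isometry $V\otimes1$ lifts $z$. Its index map sends $[z]$ to $-[p]$ and so is bijective. Its exponential map vanishes because $[1]$ lifts. Thus $K_0(B)$ and $K_1(B)$ are infinite cyclic, generated by $[1]$ and $[w]$.

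Both generators are fixed by $\alpha_*$. The Pimsner--Voiculescu sequence \cite{PV} therefore breaks into
\[
0\longrightarrow K_j(B)\longrightarrow K_j(A)\stackrel{\partial}{\longrightarrow}K_{1-j}(B)\longrightarrow0\qquad(j=0,1),
\]
with $\partial[D]=\pm[1]$. This proves the first two claims. In the same sequence for $\mathbb A_\theta$, the map $\partial$ kills $[1]$ and is onto $K_1(C(\bbt))$, so $\partial y=\pm[z]$. By naturality, $\partial\phi_*y=\pm[w]$, which proves the last claim.
\end{proof}

Take for $y$ the class of the Powers--Rieffel projection when $\theta$ is irrational \cite{Rie,PV}, and that of the Bott projection when $q$ is real. This gives the generators found in Sec.~3 of \cite{GS2}.

\section{Action of the generators on the Hardy space}\label{Sec4}

Let $\sB$ be the $*$-algebra generated by $a$ and $b$, and let $L^2(\sB)$ be its closure in $L^2(h)$. Let $\sB_n$ be the span of the words of length at most $n$ in $a,a^*,b,b^*$. For $n\in\bbn$ put
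\[
E_n=\sB_n\ominus\sB_{n-1},\qquad H_n=\operatorname{span}\{a^mb^r:m+r=n\},
\]
with the convention $\sB_{-1}=H_{-1}=0$.

\begin{lmma}\label{spaces}
\begin{enumerate}[$(i)$]
\item $\dim E_n=(n+1)^2$, and $\sA$ is the algebraic orthogonal direct sum of the spaces $D^kE_n$, where $n\in\bbn$ and $k\in\bbz$.
\item The monomials $a^mb^r$ are pairwise orthogonal, $\dim H_n=n+1$, and $H_n\subseteq E_n$.
\end{enumerate}
\end{lmma}

\begin{proof}
Reordering a word by means of \eqref{rel} does not increase its length. So the monomials $a_jb^m(b^*)^r$ with $|j|+m+r\leq n$ form a basis of $\sB_n$. Exactly $(n+1)+2(n+\cdots+1)=(n+1)^2$ of them have length $n$.

Give $a,b,D$ the degrees $(1,0,0),(0,1,0),(0,0,1)$, and give their adjoints the opposite degrees. The relations \eqref{rel} are homogeneous, and $h$ vanishes in nonzero degree by Thm.~\ref{haar}. Hence elements of different degrees are orthogonal. In particular, the spaces $D^k\sB=\sB D^k$ are pairwise orthogonal, and so are the monomials $a^mb^r$. Finally, a word of degree $(m,r,0)$ has length at least $m+r$, so $a^mb^r\perp\sB_{m+r-1}$.
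\end{proof}

The \emph{Hardy space} is the closed subspace $\bbh=\bigoplus_nH_n$ of $L^2(\sB)$. Let $P$ be the projection of $L^2(\sB)$ onto $\bbh$. Since $b\,a^mb^r=q^ma^mb^{r+1}$, both $a$ and $b$ map $H_n$ into $H_{n+1}$. Denote their restrictions to $\bbh$ by $S_a$ and $S_b$.

\begin{ppsn}\label{key}
One has $S_bS_a=qS_aS_b$ and $S_a^*S_a+tS_b^*S_b=1$. Moreover,
\begin{equation}\label{identity}
S_aS_a^*+S_bS_b^*=\frac{1-t^n}{1-t^{n+1}}\qquad\text{on }H_n.
\end{equation}
\end{ppsn}

\begin{proof}
The first two relations follow from \eqref{rel}, because $\bbh$ is invariant under $a$ and $b$. Put $\omega(m,r)=\|a^mb^r\|^2$. Thm.~\ref{haar} and the relation $a^*a+tb^*b=1$ give
\[
\omega(0,r)=\frac{1-t}{1-t^{r+1}}\,,\qquad\omega(m+1,r)=\omega(m,r)-t^{m+1}\omega(m,r+1).
\]
Write $(t)_m=(1-t)(1-t^2)\cdots(1-t^m)$, with $(t)_0=1$. Induction on $m$ yields
\[
\omega(m,r)=(1-t)\,\frac{(t)_m(t)_r}{(t)_{m+r+1}}\,,
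\]
the inductive step being the equality $(1-t^{m+r+2})-t^{m+1}(1-t^{r+1})=1-t^{m+1}$.

The operators $S_a$ and $S_b$ are weighted shifts in the orthogonal basis $\{a^mb^r\}$. So $a^mb^r$, with $m+r=n$, is an eigenvector of $S_aS_a^*$ and of $S_bS_b^*$, with respective eigenvalues
\[
\frac{\omega(m,r)}{\omega(m-1,r)}=\frac{1-t^m}{1-t^{n+1}}\qquad\text{and}\qquad
\frac{t^m\omega(m,r)}{\omega(m,r-1)}=\frac{t^m-t^n}{1-t^{n+1}}\,.
\]
The right sides also give the correct eigenvalue $0$ when $m=0$ and when $r=0$, respectively. Adding them proves \eqref{identity}.
\end{proof}

\section{Equivariant Dirac operator}\label{Sec5}

Let $Q_n$ be the projection of $L^2(\sB)$ onto $E_n$. It commutes with $P$, since $H_n\subseteq E_n$. Define operators $\Lambda,R$ on $\sB$ and $T$ on $\sA$ by
\begin{equation}\label{defT}
\Lambda=\sum_{n}(n+1)Q_n,\qquad R=\Lambda(1-2P),\qquad
T(D^k\xi)=D^k\big(R-\sqrt{-1}\,k\big)\xi\quad(\xi\in\sB).
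\end{equation}
In other words,
\begin{equation}\label{eigen}
T=\begin{cases}
-(n+1)-\sqrt{-1}\,k&\text{on }D^kH_n,\\
\phantom{-}(n+1)-\sqrt{-1}\,k&\text{on }D^k(E_n\ominus H_n).
\end{cases}
\end{equation}
We use the same letters for the closures. Then $R$ is self-adjoint with compact resolvent, and its negative spectral projection is $P$. The operator $T$ is normal and invertible, and $\sA$ is a core for $T$ and $T^*$. Let $\sD$ and $\gamma$ be as in \eqref{even}.

\begin{lmma}\label{bounded}
The commutator $[R,x]$ is bounded for every $x\in\sB$. The commutators $[T,x]$ and $[T^*,x]$ are bounded for every $x\in\sA$.
\end{lmma}

\begin{proof}
By the Leibniz rule and by taking adjoints, it suffices to treat the generators $a,b,D$. Let $x\in\{a,b\}$. On $\sB$ we have
\[
[R,x]=[\Lambda,x](1-2P)-2\Lambda[P,x].
\]
Both $x$ and $x^*$ map $\sB_n$ into $\sB_{n+1}$, so $Q_mxQ_n=0$ for $|m-n|>1$. Therefore
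\[
[\Lambda,x]=\sum_nQ_{n+1}xQ_n-\sum_nQ_nxQ_{n+1},
\]
and each sum has norm at most $\|x\|$.

Next put $Y_x=(1-P)x^*P$. Since $xP=PxP$, we have $Y_x^*=[P,x]$. From $aa^*+bb^*=1$ and \eqref{identity} we get
\[
Y_a^*Y_a+Y_b^*Y_b=P-(S_aS_a^*+S_bS_b^*)P=\sum_n\frac{t^n(1-t)}{1-t^{n+1}}\,Q_nP\leq\sum_nt^nQ_n.
\]
Hence $\|Y_x\Lambda\xi\|^2\leq\sup_n\big((n+1)^2t^n\big)\|\xi\|^2$ for $\xi\in\sB$. So $Y_x\Lambda$ is bounded, and therefore so is $\Lambda[P,x]$, which is a restriction of its adjoint. This proves that $[R,x]$ is bounded.

Finally, for $\xi\in\sB$, the relations $aD=Da$ and $bD=\lambda Db$ give
\[
[T,a]D^k\xi=D^k[R,a]\xi,\qquad[T,b]D^k\xi=\lambda^kD^k[R,b]\xi,
\]
and the same formulae hold with $T^*$ in place of $T$. These operators are bounded because the spaces $D^k\sB$ are orthogonal. Also $[T,D]=-\sqrt{-1}\,D=-[T^*,D]$.
\end{proof}

Since $\sB$ and $\sA$ are cores invariant under left multiplication, the lemma also shows that these algebras preserve the domains of $R$ and $\sD$, respectively.

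\begin{thm}\label{triple}
The data $(\sA,\,L^2(h)\oplus L^2(h),\,\sD,\,\gamma)$ form an even spectral triple. It is $4^+$-summable, non-degenerate, and equivariant under the comultiplication action of $U_q(2)$.
\end{thm}

\begin{proof}
The commutators are bounded by Lemma~\ref{bounded}.

\emph{Summability.} On $D^kE_n$, which has dimension $(n+1)^2$, we have $|T|^2=(n+1)^2+k^2$. For $\rho\geq1$, the number of eigenvalues of $|T|$ not exceeding $\rho$ is thus at most $(2\rho+1)\rho^3$. Counting only those with $n+1\leq\rho/2$ and $|k|\leq\rho/2$ gives a lower bound of order $\rho^4$ as well. So $\sD$ has compact resolvent, and the $m$-th eigenvalue of $|\sD|^{-4}$ is of exact order $1/m$.

\emph{Non-degeneracy.} By \eqref{eigen}, $\ker(T+1)=H_0=\bbc1$. If $x\in\sA$ commutes with $\sD$, then $Tx=xT1=-x$ as vectors of $L^2(h)$. Hence $x\in\bbc1$.

\emph{Equivariance.} By \eqref{comul}, the first legs of $\Delta(a)$ and $\Delta(b)$ lie in $\operatorname{span}\{a,b\}$, and $\Delta(D)=D\otimes D$. So the spaces $D^kH_n$ and $D^k\sB_n$ are invariant, and $\mathbb U$ commutes with their projections. It then commutes with the projections onto all the spaces in \eqref{eigen}, and hence with $T\otimes1$ and $T^*\otimes1$.
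\end{proof}

\begin{rmrk}
Although we do not need this fact, $T$ is exactly the operator of \cite{GS2}. That operator multiplies the Peter--Weyl basis vector $e^\ell_{i,j,k}$ by $\pm(2\ell+1)+\sqrt{-1}(k-\ell-i)$, with the minus sign precisely when $i=-\ell$. By definition, $e^\ell_{i,j,k}D^k$ is a combination of words of length $2\ell$ in $a,b,Db^*,Da^*$, in each of which $D$ occurs $\ell+i$ times. So $e^\ell_{i,j,k}\in D^s\sB_{2\ell}$, where $s=\ell+i-k$. Fix $s$. By counting dimensions, the vectors with $2\ell\leq n$ span $D^s\sB_n$. Hence those with $2\ell=n$ span $D^sE_n$, and the $n+1$ of them with $i=-\ell$ span $D^sH_n$. Now compare with \eqref{eigen}.
\end{rmrk}

\section{Nontriviality of the \texorpdfstring{$K$}{K}-homology class}\label{Sec6}

Consider the following elements of $M_2(A)$:
\[
u=\begin{pmatrix}a&b\\-\bar q\,b^*&a^*\end{pmatrix},\qquad
v=\begin{pmatrix}D&0\\0&\bar\lambda D\end{pmatrix}.
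\]
Both are unitary by \eqref{rel}. They commute, because $D$ commutes with $a$ and $a^*$, while $bD=\lambda Db$ and $b^*D=\bar\lambda Db^*$. So there is a unital $*$-homomorphism $C(\bbt^2)\to M_2(A)$ with $z_1\mapsto u$ and $z_2\mapsto v$. Let $\beta(u,v)\in M_4(A)$ be the image of the Bott projection.

\begin{thm}\label{nontrivial}
For every $\theta$ one has $\langle[\beta(u,v)],[\sD]\rangle=\pm1$. In particular, the spectral triple of Thm.~\ref{triple} is nontrivial.
\end{thm}

We first compute the index of the Toeplitz operator with symbol $u$.

\begin{lmma}\label{toeplitz}
The compression $W$ of $u$ to $\bbh\oplus\bbh$ is Fredholm of index $-1$.
\end{lmma}

\begin{proof}
By Propn.~\ref{key},
\[
W=\begin{pmatrix}S_a&S_b\\-\bar q\,S_b^*&S_a^*\end{pmatrix},\qquad
WW^*=\begin{pmatrix}S_aS_a^*+S_bS_b^*&0\\0&1\end{pmatrix}.
\]
The operator $W$ is the orthogonal direct sum of the maps
\[
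W_n:H_n\oplus H_n\longrightarrow H_{n+1}\oplus H_{n-1}\qquad(n\in\bbn),
\]
whose targets add up to the orthogonal complement of $H_0\oplus0$. By \eqref{identity}, $W_nW_n^*\geq1-t$, so $W_n$ is onto. Its source and target both have dimension $2n+2$. Hence $W_n$ is invertible, with $\|W_n^{-1}\|\leq(1-t)^{-1/2}$. It follows that $W$ is injective and that its range is the orthogonal complement of the line $H_0\oplus0$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{nontrivial}]
By definition, the pairing in question is the pairing of $[\beta]$ with the even triple over $C(\bbt^2)$ given by $u$, $v$ and $T\oplus T$ on $L^2(h)^2$. By Lemma~\ref{spaces}, the map
\[
J:L^2(\sB)^2\otimes\ell^2(\bbz)\longrightarrow L^2(h)^2,\qquad J(\xi\otimes e_k)=v^k\xi,
\]
is unitary. Put $R_1=R\oplus R$, and define $R_2$ on $\ell^2(\bbz)$ by $R_2e_k=-ke_k$. Let $U$ be the shift $e_k\mapsto e_{k+1}$. From $uv=vu$ and \eqref{defT} we get
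\[
J^*uJ=u\otimes1,\qquad J^*vJ=1\otimes U,\qquad J^*(T\oplus T)J=R_1\otimes1+\sqrt{-1}\,(1\otimes R_2).
\]
The commutator $[R_1,u]$ is bounded by Lemma~\ref{bounded}, and $[R_2,U]=-U$. So Thm.~\ref{product} applies with $w_1=u$ and $w_2=U$. Here $P_1uP_1=W$ has index $-1$ by Lemma~\ref{toeplitz}. The operator $P_2UP_2$ is the unilateral shift on $\ell^2(\{1,2,\ldots\})$, which also has index $-1$. Hence the pairing is $\pm1$.
\end{proof}

We finish by recovering the particular pairing considered in \cite{GS2}.

\begin{crlre}
The classes $[1]$ and $[\beta(u,v)]$ form a basis of $K_0(A)$. For $y$ as in Thm.~\ref{Kgroups}, one has $\langle\phi_*y,[\sD]\rangle=\pm1$. In particular, this holds when $y$ is the class of the Powers--Rieffel projection ($\theta$ irrational) or of the Bott projection ($q$ real).
\end{crlre}

\begin{proof}
The pairing with $[\sD]$ vanishes on $[1]$ because $T$ is invertible, and it maps onto $\bbz$ by Thm.~\ref{nontrivial}. By Thm.~\ref{Kgroups}, the group $K_0(A)/\bbz[1]$ is infinite cyclic with generator $\phi_*y$. So the pairing identifies this group with $\bbz$, and both claims follow.
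\end{proof}

\end{document}
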